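\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof that the anisotropic generating function\\
of directed bond-animals is not D-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Rechnitzer proved that the generating function of directed
  bond-animals with $2k-2$ vertical bonds has simple poles at the
  primitive $k$th roots of unity. He deduced that the anisotropic
  generating function of these animals is not differentiably finite
  on any hypercubic lattice of dimension at least two. We give a short
  and self-contained proof of both results, which also yields the
  residues explicitly.

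  A single induction on animals with several sources replaces the
  haruspicy techniques of the original proof. It reduces the problem
  to a family with just one vertical bond in each row, and this family
  is counted by summing geometric series.
\end{abstract}

\section{Introduction}

Directed animals are among the few lattice animals for which exact
results are known, but their site and bond versions have fared very
differently. Dhar \cite{Dhar82} showed that directed site-animals on
the square lattice have an algebraic generating function. No such
solution has been found for directed bond-animals.

\begin{defn}
  Orient the bonds of the square lattice to the north and to the east.
  A \emph{directed bond-animal} is a finite set of bonds, each of
  which lies on an oriented path that starts at the origin and uses
  only bonds of the set. The empty set is allowed, and represents the
  root on its own.
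\end{defn}

Rechnitzer \cite{Haru3} gave an explanation of this difference: when
horizontal and vertical bonds are counted separately, the generating
function of directed bond-animals is not differentiably finite. His
proof has two parts. The \emph{haruspicy} theory of pages, sections
and section-minimal animals \cite{Haru1} first traces certain poles to
animals with two vertical bonds in each row. Those animals are then
assembled from eight types of building block using Hadamard products,
which leads to a functional equation with a derivative term and two
degenerate cases. Self-avoiding polygons are treated along the same
lines in \cite{Haru2}.

Here we replace the first part by an induction on the numbers of
vertical bonds and sources. The same induction lets us discard the
left half of the animal, so that in the second part only one vertical
bond per row remains. We use no result from the papers cited.

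Several ideas do come from them. That an empty row separates an animal
into independent pieces is the idea behind Rechnitzer's section lines.
Following a pole through the substitution $z\mapsto xz$ in a
row-by-row recurrence of Temperley's type \cite{Temperley} is the
method of \cite{Haru3}, and our last non-vanishing check is the one
made there. Recurrences over sets of sources are a standard tool for
directed animals \cite{Dhar83}. Tu \cite{Tu} has recently located the
first cyclotomic poles of the cubic Ising model by a related, though
more elaborate, transfer-matrix argument.

The results are stated in Section~\ref{sec gf} and proved in
Section~\ref{sec proof}.

\section{The anisotropic generating function and its poles}
\label{sec gf}

Let $b_{m,n}$ be the number of directed bond-animals with $m$
horizontal and $n$ vertical bonds. The \emph{anisotropic generating
function} is
\[
  B(x,y)=\sum_{m,n\ge0} b_{m,n}x^my^n=\sum_{n\ge0}H_n(x)\,y^n .
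\]

\begin{defn}
  A formal power series $F$ in $y$ and other variables is
  \emph{differentiably finite} (\emph{D-finite}) \emph{in $y$} if
  $\sum_{i=0}^{e} Q_i\,\partial_y^iF=0$ for some complex polynomials
  $Q_0,\dots,Q_e$ in all the variables, not all zero.
\end{defn}

The first coefficients of $B$ are
\[
  H_0=\frac1{1-x},\qquad H_1=\frac1{(1-x)^3},\qquad
  H_2=\frac{1+2x+x^2-x^3}{(1-x)^5(1+x)},
\]
and new factors keep entering the denominators as $n$ grows. Guttmann
and Enting \cite{GE} proposed such growth as a sign that a model has
no simple solution. The next theorem says when each factor first
appears. We write $\Psi_k(x)$ for the $k$th cyclotomic polynomial,
whose zeros are the primitive $k$th roots of unity.

\begin{theorem}[Rechnitzer \cite{Haru1,Haru3}]
  \label{thm main}
  \leavevmode
  \begin{enumerate}
  \item[(i)] Each $H_n(x)$ is rational, and each of its poles is a
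    zero of some $\Psi_\ell(x)$ with $\ell\le n/2+1$.
  \item[(ii)] For all $k\ge1$, the function $H_{2k-2}(x)$ has a simple
    pole at every zero of $\Psi_k(x)$.
  \end{enumerate}
\end{theorem}

It follows that $B$ is not D-finite in $y$ (Corollary~\ref{cor
square}), and that the same holds in higher dimensions
(Corollary~\ref{cor cube}).

\section{The proof of Theorem~\ref{thm main}}
\label{sec proof}

\subsection{Animals with several sources}

We call the vertical line through the origin the \emph{axis}, and the
strip between heights $j-1$ and $j$ \emph{row $j$}.

\begin{defn}
  Let $S\subset\mathbb Z$ be finite, and call the vertices $(0,i)$
  with $i\in S$ \emph{sources}. An \emph{$S$-animal} is a finite set
  of bonds, each of which lies on an oriented path that starts at a
  source and uses only bonds of the set. Its \emph{profile} is the
  sequence $r=(r_j)_{j\in\mathbb Z}$, where $r_j$ is the number of its
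  vertical bonds in row $j$. We put $|r|=\sum_j r_j$.

  Let $G(S,r)$ be the generating function of $S$-animals with profile
  $r$, where $x$ marks horizontal bonds. The \emph{size} of $G(S,r)$
  is $|S|+|r|$.
\end{defn}

Only finitely many $S$-animals have a given number of bonds, so
$G(S,r)$ is a formal power series. Given $S$ and $|r|$, only finitely
many profiles occur. In particular $H_n=\sum_{|r|=n}G(\{0\},r)$ is a
finite sum of terms of size $n+1$.

There are two ways to cut an $S$-animal.

\medskip\noindent\emph{Along an empty row.} Suppose that $r_j=0$ for
some $j$ with $\min S<j\le\max S$. No path crosses row $j$, so the
parts below and above it may be chosen independently:
\begin{equation}
  \label{eqn row}
  G(S,r)=G(S^-,r^-)\,G(S^+,r^+).
\end{equation}
Here $S^-,r^-$ record the sources and vertical bonds below row $j$,
and $S^+,r^+$ those above it. Each factor has fewer than $|S|$ sources
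and at most $|r|$ vertical bonds.

\medskip\noindent\emph{Along the first column.} Let $V$ be the set of
rows in which the animal has a vertical bond on the axis, and let $T$
be the set of heights at which a horizontal bond leaves the axis. All
these bonds can be reached from the sources precisely when
\begin{equation}
  \label{eqn VT}
  j-1\in S\cup V\ \text{ for all } j\in V,
  \qquad\text{and}\qquad T\subseteq S\cup V .
\end{equation}
The rest of the animal, moved one step west, is an arbitrary
$T$-animal. Hence
\begin{equation}
  \label{eqn col}
  G(S,r)=\sum_{V,T}x^{|T|}\,G(T,r-\chi_V),
\end{equation}
where $\chi_V$ is the indicator sequence of $V$, and the sum is over
the finitely many pairs that satisfy \eqref{eqn VT} and $\chi_V\le r$.
Since $|T|\le|S|+|V|$, no term on the right has larger size than
$G(S,r)$.

\begin{lemma}
  \label{lem poles}
  If $G(S,r)$ has size $N$, then it is rational, and each of its poles
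  is a zero of some $\Psi_\ell(x)$ with $\ell\le(N+1)/2$.
\end{lemma}

\begin{proof}
  We use induction on $|r|$ and, for fixed $|r|$, on $|S|$. If $S$ is
  empty then $G(S,r)$ is $0$ or $1$. If \eqref{eqn row} applies, then
  the induction hypothesis covers both factors.

  Otherwise every row between the lowest and the highest source
  contains a vertical bond. So $|r|\ge|S|-1$, that is,
  $|S|\le(N+1)/2$. Move the term with $V=\emptyset$ and $T=S$ to the
  left of \eqref{eqn col}. This expresses $(1-x^{|S|})\,G(S,r)$ as a
  sum of terms covered by the induction hypothesis, all of size at
  most $N$. Finally, $1-x^{|S|}$ vanishes only at zeros of $\Psi_\ell$
  with $\ell\le|S|$.
\end{proof}

Taking $N=n+1$ proves Theorem~\ref{thm main}(i).

\subsection{Isolating the poles at the zeros of $\Psi_k(x)$}

The case $k=1$ of part (ii) is clear from $H_0=1/(1-x)$. Fix $k\ge2$
and a zero $\xi$ of $\Psi_k(x)$, and write
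\[
  f\equiv g\quad\text{if $f-g$ is a rational function of $x$ with no
  pole at $\xi$.}
\]
Such relations may be added, and multiplied by rational functions with
no pole at $\xi$. In particular they may be divided by $1-x^m$ when
$1\le m<k$. By Lemma~\ref{lem poles},
\begin{equation}
  \label{eqn small}
  G(S,r)\equiv0\quad\text{whenever } |S|+|r|\le2k-2 .
\end{equation}
The terms of $H_{2k-2}$ have size $2k-1$, so we may ignore any cut
that lowers the size.

Let $I_s=\{0,1,\dots,s-1\}$, and let $\one_j$ be the profile with one
vertical bond in each of the rows $1,\dots,j$ and no others.

\begin{lemma}
  \label{lem reduce}
  We have
  \[
    H_{2k-2}(x)\equiv
    \frac{G(I_k,\one_{k-1})}{(1-x)(1-x^2)\cdots(1-x^{k-1})}.
  \]
\end{lemma}

\begin{proof}
  For $1\le s\le2k-1$ let $A_s$ be the sum of $G(I_s,r)$ over all
  profiles with $|r|=2k-1-s$. Thus $A_1=H_{2k-2}$.

  Apply \eqref{eqn col} to each term of $A_s$. By \eqref{eqn small} we
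  need keep only the pairs with $|T|=s+|V|$, for which $V$ is disjoint
  from $I_s$ and $T=I_s\cup V$. Then \eqref{eqn VT} forces
  $V=\{s,\dots,t-1\}$ and $T=I_t$ for some $t\ge s$, where $t=s$ means
  that $V$ is empty. For each $t$ the remaining profile is arbitrary,
  subject to having $2k-1-t$ vertical bonds. Therefore
  \[
    A_s\equiv\sum_{t=s}^{2k-1}x^tA_t .
  \]
  Subtracting the same relation for $s+1$ gives
  $(1-x^s)A_s\equiv A_{s+1}$ for $1\le s<k$.

  It remains to find $A_k$, whose profiles have $k-1$ vertical bonds.
  If one of the rows $1,\dots,k-1$ is empty, then \eqref{eqn row}
  gives two factors of size at most $2k-2$, whose product has no pole
  at $\xi$. The only other profile is $\one_{k-1}$, and so
  $A_k\equiv G(I_k,\one_{k-1})$.
\end{proof}

\subsection{Counting combs}

\begin{defn}
  For $j\ge1$, a \emph{$j$-comb} is an $I_j$-animal with profile
  $\one_j$ and no horizontal bonds at height $j$ (see
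  Figure~\ref{fig comb}). Let $C_j(z)$ be the generating function of
  $j$-combs, where $x$ marks horizontal bonds and $z$ marks the
  distance from the axis to the topmost vertical bond.
\end{defn}

This distance is at most the number of horizontal bonds, so $C_j(x^m)$
is a power series in $x$ for every $m\ge0$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.7]
    \draw[gray!40] (0,0) grid (7,3);
    \draw[line width=1.6pt]
      (0,0)--(5,0) (4,0)--(4,1)
      (0,1)--(3,1) (4,1)--(6,1) (2,1)--(2,2)
      (0,2)--(1,2) (2,2)--(6,2) (5,2)--(5,3);
    \foreach \h in {0,1,2} \fill (0,\h) circle (4.5pt);
  \end{tikzpicture}
  \caption{A $3$-comb, with its sources marked. The second vertical
    bond is reached from a source, and the third from the vertical
    bond below it.}
  \label{fig comb}
\end{figure}

\begin{lemma}
  \label{lem comb}
  For $j\ge1$,
  \begin{equation}
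    \label{eqn cap}
    G(I_j,\one_j)=\frac{C_j(1)}{1-x},\qquad
    G(I_{j+1},\one_j)=\frac{C_j(1)-xC_j(x)}{(1-x)^2}.
  \end{equation}
  Further, if $z=x^m$ with $m\ge1$, then
  $C_1(z)=1/\big((1-x)(1-xz)\big)$ and
  \begin{equation}
    \label{eqn rec}
    (1-x)^2\,C_{j+1}(z)=\frac{C_j(1)+C_j(z)}{1-xz}
    -\frac{x\,C_j(x)}{1-z}+\lambda(z)\,C_j(xz),
  \end{equation}
  where
  \[
    \lambda(z)=\frac{x}{1-z}-\frac{1+x}{1-xz}
    =\frac{(1+x-x^2)z-1}{(1-z)(1-xz)} .
  \]
\end{lemma}

\begin{proof}
  By a \emph{run} we mean a possibly empty line of horizontal bonds
  going east from a given vertex. A $1$-comb consists of a vertical
  bond at distance $b\ge0$ from the axis and a run of length at least
  $b$ from the origin. So $C_1(z)=\sum_{b\ge0}z^bx^b/(1-x)$, as
  claimed.

  Take a $j$-comb whose topmost vertical bond ends at $(b,j)$, and add
  horizontal bonds at height $j$. If there is no source at that
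  height, they form one run from $(b,j)$, which contributes $1/(1-x)$.
  If $(0,j)$ is a source, they split uniquely into a run of length at
  most $b$ from $(0,j)$ and a run of any length from $(b,j)$. These
  contribute $(1-x^{b+1})/(1-x)^2$. This proves \eqref{eqn cap}.

  To obtain a $(j+1)$-comb we add these two runs and a vertical bond
  starting at some $(c,j)$. If $c<b$, the first run must have length
  at least $c$. If $c\ge b$, the second must have length at least
  $c-b$. So the new bonds contribute $(1-x)^{-2}$ times
  \begin{align*}
    \sum_{0\le c<b}(x^c-x^{b+1})z^c&+\sum_{c\ge b}(1-x^{b+1})x^{c-b}z^c\\
    &=\frac{1-(xz)^b}{1-xz}-\frac{x^{b+1}(1-z^b)}{1-z}
      +\frac{(1-x^{b+1})z^b}{1-xz}\\
    &=\frac{1+z^b}{1-xz}-\frac{x\cdot x^b}{1-z}+\lambda(z)\,(xz)^b .
  \end{align*}
  Summing over all $j$-combs gives \eqref{eqn rec}.
\end{proof}

\subsection{Following the pole}

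\begin{lemma}
  \label{lem regular}
  If $j\ge1$, $m\ge0$ and $j+m<k$, then $C_j(x^m)\equiv0$.
\end{lemma}

\begin{proof}
  For $m=0$ this follows from \eqref{eqn cap} and \eqref{eqn small},
  since $G(I_j,\one_j)$ has size $2j\le2k-2$. For $m\ge1$ we use
  induction on $j$. The formula for $C_1$ settles $j=1$. If $j\ge2$,
  then \eqref{eqn rec} expresses $C_j(x^m)$ in terms of the series
  $C_{j-1}(x^i)$ with $i\in\{0,1,m,m+1\}$, none of which has a pole at
  $\xi$. The denominators involve only $1-x$, $1-x^m$ and $1-x^{m+1}$,
  and these do not vanish at $\xi$ because $m+1<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(ii)]
  Let $1\le m\le k-2$, and put $j=k-m-1$ and $z=x^m$ in \eqref{eqn
  rec}. The denominators again do not vanish at $\xi$, and
  Lemma~\ref{lem regular} removes all but the last term:
  \[
    (1-x)^2\,C_{k-m}(x^m)\equiv\lambda(x^m)\,C_{k-m-1}(x^{m+1}).
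  \]
  These $k-2$ relations lead from $C_{k-1}(x)$ to
  $C_1(x^{k-1})=1/\big((1-x)(1-x^k)\big)$. By \eqref{eqn cap} and
  Lemma~\ref{lem regular} we also have
  $G(I_k,\one_{k-1})\equiv-xC_{k-1}(x)/(1-x)^2$. So
  Lemma~\ref{lem reduce} gives
  \begin{equation}
    \label{eqn final}
    H_{2k-2}(x)\equiv\frac1{1-x^k}\cdot
    \frac{-x\,\lambda(x)\lambda(x^2)\cdots\lambda(x^{k-2})}
         {(1-x)^{2k-1}\prod_{s=1}^{k-1}(1-x^s)} .
  \end{equation}
  The first factor has a simple pole at $\xi$ and the second is finite
  there. We need only check that no $\lambda(x^m)$ in the numerator
  vanishes at $\xi$. If $k=2$ there are no such factors. If $k\ge3$
  then $\xi$ is not real, and
  \[
    |(1+\xi-\xi^2)\,\xi^m|=|\xi^{-1}+1-\xi|
    =|1-2\mathrm{i}\operatorname{Im}\xi|>1 .
  \]
  Hence $(1+\xi-\xi^2)\xi^m-1\ne0$, as required.
\end{proof}

To pass from poles to differential equations, \cite{Haru3} uses a
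criterion of Bousquet-M\'elou and Rechnitzer \cite{BMR}. Since we know
where each pole first occurs, we can argue directly from the
recurrence that underlies their criterion.

\begin{cor}
  \label{cor square}
  The poles of the coefficients $H_n(x)$ are dense on the unit circle,
  and $B(x,y)$ is not D-finite in $y$.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm main} the poles are exactly the roots of unity.
  Suppose that $B$ is D-finite in $y$. Comparing coefficients of
  powers of $y$ in the differential equation gives polynomials
  $p_0,\dots,p_e\in\mathbb C[x,n]$, with $p_0\ne0$, such that
  \[
    p_0(x,n)H_n+p_1(x,n)H_{n-1}+\dots+p_e(x,n)H_{n-e}=0
  \]
  for all large $n$. Take $n=2k-2$ with $k$ a large prime. At each of
  the $k-1$ zeros of $\Psi_k$, the function $H_n$ has a pole and the
  earlier coefficients do not. So $p_0(x,2k-2)$ vanishes at all of
  them. Once $k-1$ exceeds the degree of $p_0$ in $x$, this forces
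  $p_0(x,2k-2)$ to be the zero polynomial. As this happens for
  infinitely many $k$, we have $p_0=0$, a contradiction.
\end{proof}

Directed bond-animals on $\mathbb Z^d$ are defined in the same way,
with every bond oriented in the positive direction. Let
$B_d(x_1,\dots,x_{d-1},y)$ be their generating function, where $x_i$
marks bonds in the $i$th direction and $y$ marks those in the last.

\begin{cor}
  \label{cor cube}
  We have $B_1=1/(1-y)$, while for $d\ge2$ the series $B_d$ is not
  D-finite in $y$.
\end{cor}

\begin{proof}
  In one dimension there is one animal of each length, and $B_2=B$.
  Suppose that $d\ge3$ and that $B_d$ is D-finite in $y$. Divide its
  equation by the highest power of $x_{d-1}$ that divides all the
  coefficients, and then set $x_{d-1}=0$. The result is a non-trivial
  equation for $B_{d-1}$. Repeating this contradicts
  Corollary~\ref{cor square}.
\end{proof}

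\section{Conclusion}

We have recovered Rechnitzer's theorem from two ways of cutting an
animal and one recurrence for combs. The proof also determines the
residues. For example, \eqref{eqn final} shows that as $x\to\xi$ the
function $(1-x^k)H_{2k-2}(x)$ tends to $1/16$ when $k=2$, and to
$\xi/\big(3(1-\xi)^5\big)$ when $k=3$. Both values agree with the
expressions for $H_2$ and $H_4$ obtained from series data in
\cite{Haru3}.

Our argument treats only the first occurrence of each $\Psi_k(x)$, so
it does not give the full denominators conjectured in \cite{Haru3}.
Like the original proof, it does not decide whether the isotropic
series $B(x,x)$ is D-finite.

\begin{thebibliography}{9}

\bibitem{BMR} M.~Bousquet-M\'elou and A.~Rechnitzer.
  Lattice animals and heaps of dimers.
  \emph{Discrete Math.} 258 (2002), 235--274.

\bibitem{Dhar82} D.~Dhar.
  Equivalence of the two-dimensional directed-site animal problem to
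  Baxter's hard-square lattice-gas model.
  \emph{Phys. Rev. Lett.} 49 (1982), 959--962.

\bibitem{Dhar83} D.~Dhar.
  Exact solution of a directed-site animals-enumeration problem in
  three dimensions.
  \emph{Phys. Rev. Lett.} 51 (1983), 853--856.

\bibitem{GE} A.~J. Guttmann and I.~G. Enting.
  Solvability of some statistical mechanical systems.
  \emph{Phys. Rev. Lett.} 76 (1996), 344--347.

\bibitem{Haru1} A.~Rechnitzer.
  Haruspicy and anisotropic generating functions.
  \emph{Adv. Appl. Math.} 30 (2003), 228--257.

\bibitem{Haru2} A.~Rechnitzer.
  Haruspicy 2: The anisotropic generating function of self-avoiding
  polygons is not D-finite.
  \emph{J. Combin. Theory Ser. A} 113 (2006), 520--546.

\bibitem{Haru3} A.~Rechnitzer.
  Haruspicy 3: The anisotropic generating function of directed
  bond-animals is not D-finite.
  \emph{J. Combin. Theory Ser. A} 113 (2006), 1031--1049.
  arXiv:math/0408054.

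\bibitem{Temperley} H.~N.~V. Temperley.
  Combinatorial problems suggested by the statistical mechanics of
  domains and of rubber-like molecules.
  \emph{Phys. Rev.} 103 (1956), 1--16.

\bibitem{Tu} Z.~C. Tu.
  Cyclotomic resonances and generic non-D-finiteness of the
  three-dimensional Ising model.
  arXiv:2611.37518 (2026).

\end{thebibliography}

\end{document}
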